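\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\cpring}{(\mathbb{C}P^2)^\circ}
\newcommand{\DZ}{\mathcal{D}_{\Z}}

\begin{document}
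\title{Smooth $\Z$-disks in $\C P^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conway, Dai and Miller showed that a knot can bound infinitely many topologically distinct disks with group $\Z$ in the punctured $\C P^2$, and asked which of them are smooth.
We prove that only finitely many are smoothable if the knot has irreducible Alexander polynomial and bounds a smooth nullhomologous disk in a negative definite $4$-manifold.
The bound depends only on the polynomial.
For the twist knots of signature zero, and for all sufficiently twisted doubles of signature zero, we classify the smoothable $\Z$-disks in every positive definite $4$-manifold.
In $\C P^2$ there are exactly two, which answers a question of these authors.
Irreducibility cannot be dropped: we find a genus two knot that bounds infinitely many $\Z$-disks, all of them smooth.
The proofs combine Donaldson's theorem, applied to infinitely many cyclic covers, with the finiteness theorem for $S$-unit equations.
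\end{abstract}
\maketitle

\section{Introduction}

A \emph{$\Z$-disk} is a locally flat, properly embedded disk whose complement has infinite cyclic fundamental group.
Conway, Dai and Miller~\cite{CDM} computed the set $\DZ(K,\cpring)$ of $\Z$-disks in $\cpring=\C P^2\setminus\mathring B^4$ with boundary a knot $K$, up to topological isotopy rel.\ boundary.
When it is nonempty, the group
\[
\Aut(\Bl_K)/\{t^k\}\;\cong\;\{u\in\Z[t^{\pm1}]/(\Delta_K)\mid u\overline u=1\}/\{t^k\}
\]
acts on it freely and transitively.
Here $\Bl_K$ is the Blanchfield form and $\Delta_K$ is the Alexander polynomial.
This group is infinite for most quadratic $\Delta_K$.

These authors asked two questions about smooth representatives.
Can a genus one knot bound infinitely many $\Z$-disks, all of which are realized smoothly~\cite[Question~1.9]{CDM}?
Can the smooth classes of a genus one knot form a proper nonempty subset~\cite[Question~1.10]{CDM}?

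This article shows that the smooth category is much more rigid than the topological one.
We determine the smooth classes for a large family of genus one knots, which answers the second question (Theorem~\ref{thm:Doubles}).
We prove a general finiteness theorem, which gives a negative answer to the first question for a wide class of knots (Theorem~\ref{thm:Finiteness}).
We also show that the first question has a positive answer in genus two (Theorem~\ref{thm:Infinite}).

\medbreak

Throughout, $N$ denotes a simply-connected $4$-manifold with boundary $S^3$.
A disk $D\subset N$ is \emph{smoothable} if it is smooth in some smooth structure on $N$ that is standard on the boundary.
Our obstructions therefore apply to all smooth structures at once.
The smooth disks that we construct are smooth in the standard structure.
Two disks are \emph{equivalent rel.\ boundary} if they are related by a homeomorphism of pairs that is the identity on $S^3$.

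\subsection{Smooth $\Z$-disks for twist knots and doubles}

Plumb an unknotted annulus with framing $-1$ to an annulus with core $J$ and framing $n$.
The boundary is the $n$-twisted double $\Wh(J,n)$ of the knot $J$, and its Alexander polynomial is $nt-(2n+1)+nt^{-1}$.
When $J$ is trivial, this is the twist knot $K_n$ of~\cite{CDM}.
Changing a positive crossing of the clasp unknots $\Wh(J,n)$.
The two orientations of the crossing circle $\gamma$ give two smooth $\Z$-disks $D_{\pm\gamma}\subset\cpring$.
For $n\geq3$, the set $\DZ(\Wh(J,n),\cpring)$ is infinite~\cite[Theorem~1.3]{CDM}.

\begin{theorem}\label{thm:Doubles}
Let $J$ be a knot that can be unknotted by changing $k$ positive crossings and any number of negative crossings.
Assume that $n\geq4k+3$, or that $k=0$ and $n\geq1$.
Set $K=\Wh(J,n)$.
\begin{enumerate}
\item Exactly two classes in $\DZ(K,\cpring)$ are smoothable, namely those of $D_\gamma$ and $D_{-\gamma}$.
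\item Every smoothable $\Z$-disk for $K$ in a positive definite manifold $N$ is equivalent rel.\ boundary to $D_\gamma\subset\cpring\#(b_2(N)-1)\C P^2$.
\end{enumerate}
\end{theorem}

Thus every twist knot $K_n$ with $n\geq3$ answers~\cite[Question~1.10]{CDM}.

\begin{example}
For $K_3=8_1$, the polynomial $u=9t-5$ satisfies $u\overline u=1+15(-3t+7-3t^{-1})$.
At the root $\zeta=(7+\sqrt{13})/6$, it takes the value $(11+3\sqrt{13})/2$.
This is an algebraic unit of infinite order, whereas $\zeta$ is not an algebraic unit.
The classes $u^j\cdot D_\gamma$ with $j\in\Z$ are therefore pairwise distinct, and only the one with $j=0$ is smoothable.
\end{example}

\subsection{Finiteness of smooth $\Z$-disks}

We call $K$ \emph{negatively slice} if it bounds a smooth nullhomologous disk in a smooth negative definite $N$.
This is the class $\mathcal N_0$ of Cochran, Harvey and Horn~\cite{CHH}.
If the disk can be chosen to be a $\Z$-disk, we call $K$ \emph{negatively $\Z$-slice}.
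\emph{Positively slice} knots are defined in the same way.
We consider the following hypothesis on $K$.

\begin{itemize}
\item[($*$)] The polynomial $\Delta_K$ is squarefree, and either
\begin{itemize}
\item[(a)] $K$ is negatively $\Z$-slice, or
\item[(b)] $K$ is negatively slice and every irreducible factor of $\Delta_K$ is symmetric up to a unit.
\end{itemize}
\end{itemize}

When $\Delta_K$ is squarefree, an isometry $u\in\Aut(\Bl_K)$ is multiplication by an element of $\Q[t^{\pm1}]/(\Delta_K)$.
It can thus be evaluated at the roots of $\Delta_K$.
We define the \emph{twist subgroup} by
\[
T_K=\{u\in\Aut(\Bl_K)\mid u(\zeta)\text{ is a power of }\zeta\text{ for every root }\zeta\text{ of }\Delta_K\}.
\]
Since $u(\zeta)u(\zeta^{-1})=1$, we have $T_K=\{t^k\}$ whenever $\Delta_K$ is irreducible or quadratic.
Our main result is the following; it is proved in Section~\ref{sec:Finiteness}.

\begin{theorem}\label{thm:Finiteness}
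Let $K$ satisfy $(*)$. There is a constant $C$, depending only on $\Delta_K$, such that the following hold.
\begin{enumerate}
\item The smoothable classes in $\DZ(K,\cpring)$ lie in a union $\mathcal S$ of at most $C$ orbits of $T_K$.
\item A class outside $\mathcal S$ remains nonsmoothable after any number of connected sums with $\C P^2$.
Every generalized crossing change that represents it turns $K$ into an Alexander polynomial one knot of infinite order in the smooth concordance group.
\item Assume that $T_K=\{t^k\}$. In any positive definite $N$, at most $C$ rel.\ boundary equivalence classes of smoothable $\Z$-disks for $K$ have a given equivariant intersection form.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:Finite}
Let $K$ be negatively slice with irreducible Alexander polynomial, or negatively $\Z$-slice with quadratic Alexander polynomial.
The number of smoothable classes in $\DZ(K,\cpring)$ is finite and is bounded in terms of $\Delta_K$.
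\end{corollary}

\begin{example}
The sliceness hypotheses hold in the following situations.
\begin{itemize}
\item A knot that can be unknotted by changing negative crossings is negatively $\Z$-slice. This covers all genus one two-bridge knots of signature zero.
\item Take any genus one Seifert surface in disk-band form, and add $n$ right-handed twists to one band. For all large $n$ the boundary is negatively $\Z$-slice. Indeed, any crossing between bands can be changed by a left-handed twist around the two bands. A fixed number of such twists unknots the chosen band and lifts it above the other one. Further left-handed twists lower its framing to zero, and the boundary is then unknotted.
\item Suppose that $K$ has finite smooth concordance order $m$ and bounds at least one smoothable $\Z$-disk in $\cpring$. Then $-K$ is concordant to the positively slice knot $(m-1)K$, so $K$ is negatively slice.
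\end{itemize}
\end{example}

\subsection{Infinite families of smooth $\Z$-disks}

The twist subgroup cannot be removed from Theorem~\ref{thm:Finiteness}.
Consider the genus two knot $R_n=K_n\#{-K_{n+1}}$.
Its Alexander module is the sum of the modules of the two summands, so pairs $(\pm t^a,\pm t^b)$ act on it by isometries.

\begin{theorem}\label{thm:Infinite}
Let $n\geq1$.
\begin{enumerate}
\item The smoothable classes in $\DZ(R_n,\cpring)$ form one orbit of the group $\{(\pm t^a,\pm t^b)\}$. This orbit is infinite, and each of its classes contains a smooth disk.
\item All of the infinitely many classes in $\DZ(R_1,\cpring)$ contain smooth disks. For $n\geq2$, infinitely many classes in $\DZ(R_n,\cpring)$ are not smoothable.
\item There is a prime knot $K$ such that every class in $\DZ(K,\cpring)$ contains a smooth disk, and such that these disks $D$ give infinitely many homeomorphism types of pairs $(\cpring,D)$.
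\end{enumerate}
\end{theorem}

The knot $R_1$ is the sum of the figure eight knot and a stevedore knot.

\subsection{The underlying obstruction}

Theorem~\ref{thm:Finiteness} rests on an inequality in which the auxiliary negative definite manifold does not appear.

\begin{theorem}\label{thm:Ratio}
Let $K$ satisfy $(*)$, and suppose that $u\in\Aut(\Bl_K)$ carries one smoothable class in $\DZ(K,\cpring)$ to another.
For every root $\zeta$ of $\Delta_K$, there are $p,q\in\Z[t^{\pm1}]$ with
\[
p(\zeta)=u(\zeta)q(\zeta)\neq0
\qquad\text{and}\qquad
|p|^2+|q|^2\leq|\Delta_K|^2\ \text{ on the unit circle.}
\]
\end{theorem}

The polynomials $p$ and $q$ come from a version of Donaldson's theorem over $\Z[t^{\pm1}]$.
The inequality bounds their number of terms.
The relation $p(\zeta)=u(\zeta)q(\zeta)$ is then an $S$-unit equation of bounded length, and the theorem of Evertse, Schlickewei and Schmidt~\cite{ESS} leaves finitely many values of $u(\zeta)$ up to powers of $\zeta$.

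\subsection{Remaining challenges}

We do not settle~\cite[Question~1.9]{CDM} for every genus one knot.
A knot that is both positively and negatively slice has signature zero, so our results say nothing about $K_n$ for $n<0$.
They also give no information about exotic pairs of disks.
The following question asks whether the sliceness hypothesis in Corollary~\ref{cor:Finite} is needed.

\begin{question}
Does every knot with irreducible Alexander polynomial have only finitely many smoothable classes in $\DZ(K,\cpring)$?
\end{question}

\subsection{Further context and related work}

The topological classification of $\Z$-surfaces is due to Conway and Powell~\cite{CP} and to Conway, Piccirillo and Powell~\cite{CPP}.
It has two invariants, the equivariant intersection form and the automorphism invariant.
In $\cpring$ the form is determined by the knot, so our obstruction has to detect the automorphism invariant.
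Other nonsmoothable surfaces are constructed in~\cite{ConwayGalvin} and in the references given there.

Applying Donaldson's theorem to a branched cover is a standard way to obstruct unknotting and slicing; see for example~\cite{CochranLickorish,Lisca,KMRS}.
A single cover only sees the class of a disk in a finite quotient of the Alexander module, which is why we use infinitely many.
The idea of applying Donaldson's theorem to high degree cyclic covers of a closed manifold is due to Friedl, Hambleton, Melvin and Teichner~\cite{FHMT}.
The case $\pi_1\cong\Z$ of our Proposition~\ref{prop:Donaldson} is treated by Kawauchi~\cite{Kawauchi}.

The blow-ups in Section~\ref{sec:Doubles} are in the style of Cochran and Gompf~\cite{CochranGompf}.
Theorem~\ref{thm:Doubles} is a four-dimensional counterpart to the classification of unknotting crossing changes for genus one knots by Coward and Lackenby~\cite{CowardLackenby}.
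Varying a disk by spinning one summand of its boundary is a familiar construction in $D^4$; see for example~\cite{JuhaszZemke}.
The principle that few units have short digit expansions goes back to Senge and Straus~\cite{SengeStraus}.

Conway, Crowley and Powell~\cite{CCP} used the automorphism invariant to construct, for each odd prime $q$, infinitely many stably homeomorphic but distinct $4$-manifolds with fundamental group $\Z$, form $(2q)$ and boundary $L(2q,1)\#(S^1\times S^2)$.
Our method shows that at most one member of each family is smoothable.
Write $B_p$ for the disk bundle over $S^2$ with Euler number $p$; $\Z$-manifolds are defined in Section~\ref{sub:Classification}.

\begin{theorem}\label{thm:CCP}
For $p\geq2$, set $V_0=(S^1\times D^3)\natural B_p$.
Every smooth $\Z$-manifold with boundary $\partial V_0$ and equivariant intersection form $(p)$ is homeomorphic to $V_0$ rel.\ boundary.
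\end{theorem}

\subsection*{Organization}
Section~\ref{sec:Background} reviews lattices and the topological classification.
Section~\ref{sec:Obstruction} constructs the smoothing obstruction.
Section~\ref{sec:Finiteness} proves Theorems~\ref{thm:Finiteness} and~\ref{thm:Ratio}.
Section~\ref{sec:Doubles} proves Theorems~\ref{thm:Doubles} and~\ref{thm:CCP}.
Section~\ref{sec:Infinite} proves Theorem~\ref{thm:Infinite}.

\subsection*{Conventions}
Manifolds are compact, connected and oriented.
We set
\[
\Lambda=\Z[t^{\pm1}],\qquad E=\Q(t),\qquad z=(1-t)(1-t^{-1}),
\]
and use the involution $\overline t=t^{-1}$.
Hermitian forms are denoted by $\lambda$ and are linear in the first variable.
We write $\delta=\delta_K$ for the symmetric Alexander polynomial with $\delta(1)=1$; in~\cite{CDM} this is $-\Delta_K$.
The knot $-K$ is the reversed mirror image of $K$.
A positive (resp.\ negative) \emph{generalized crossing change} is a right-handed (resp.\ left-handed) full twist along an unknotted curve that has linking number zero with the knot.

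\section{Background material}\label{sec:Background}

We record some facts about Hermitian forms over $\Lambda$ (Section~\ref{sub:Lattices}) and recall how they classify $\Z$-disks (Section~\ref{sub:Classification}).

\subsection{Lattices}\label{sub:Lattices}

A \emph{lattice} is a finitely generated free $\Lambda$-module $L$ with a Hermitian form of nonzero determinant.
Its dual is $L^\#=\{x\in L\otimes E\mid\lambda(x,L)\subset\Lambda\}$, and $L$ is \emph{unimodular} if $L^\#=L$.
A \emph{unit vector} is a vector $e$ with $\lambda(e,e)=1$.
A lattice is \emph{standard} if it has an orthonormal basis.

For $p\in\Lambda$, let $\|p\|^2$ be the sum of the squares of the coefficients of $p$.
This is the constant term of $p\overline p$, and also the mean of $|p|^2$ over the unit circle.

\begin{lemma}\label{lem:Standard}
Let $U$ be a lattice with orthonormal basis $e_1,\ldots,e_b$.
The unit vectors of $U$ are the $\pm t^je_i$.
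Every orthonormal family in $U$ extends to an orthonormal basis, and every unimodular sublattice of $U$ is standard.
\end{lemma}
\begin{proof}
For $x=\sum p_ie_i$, the constant term of $\lambda(x,x)$ is $\sum\|p_i\|^2$.
This gives the first two assertions.
A unimodular sublattice $U'$ is an orthogonal summand, say $U=U'\oplus U''$.
The constant term of $\lambda(x,x)$ is a positive integer for $x\neq0$, so each $e_i$ lies in $U'$ or in $U''$.
Those in $U'$ form a basis of it.
\end{proof}

Let $\Gamma$ be a finitely generated $\Lambda$-submodule of an $E$-vector space.
Its \emph{reflexive hull} is
\[
\Gamma^{**}=\bigcap_\pi\Gamma_{(\pi)},
\]
where $\pi$ runs over the prime elements of $\Lambda$.
It has the same localization as $\Gamma$ at each $\pi$.
The quotient $\Gamma^{**}/\Gamma$ is thus supported at finitely many maximal ideals, and is finite.
Since $\Lambda$ is regular of dimension two, $\Gamma^{**}$ is projective, and hence free~\cite{Swan}.

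\subsection{The topological classification}\label{sub:Classification}

Let $Y$ be a closed $3$-manifold with an epimorphism $\pi_1(Y)\to\Z$ for which $H_1(Y;\Lambda)$ is torsion.
A \emph{$\Z$-manifold} with boundary $Y$ is a $4$-manifold $V$ with $\partial V=Y$ and $\pi_1(V)\cong\Z$, such that the inclusion induces the given epimorphism.
By~\cite[Lemma~3.2 and Proposition~3.5]{CP}, the module $L=H_2(V;\Lambda)$ is a lattice, $H_2(V,Y;\Lambda)$ is identified with $L^\#$, and there is an exact sequence
\[
0\to L\to L^\#\xrightarrow{\partial_V}H_1(Y;\Lambda)\to0.
\]
The map $\partial_V$ identifies the linking form of $L$ with $-\Bl_Y$.

The exterior $N_D$ of a $\Z$-disk $D$ for $K$ is a $\Z$-manifold whose boundary is the $0$-surgery $M_K$.
We write $L_D$ and $\partial_D$ for its lattice and boundary map, and set $A_K=H_1(M_K;\Lambda)$.
This module is annihilated by $\delta$ and has no $\Z$-torsion.
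If $N$ is positive definite, then $\det L_D=\delta$.

\begin{theorem}[{\cite[Theorems~1.3 and~1.10]{CP}; see also~\cite{CPP}}]\label{thm:CP}
Two $\Z$-disks $D_0,D_1\subset N$ for $K$ are equivalent rel.\ boundary if there is an isometry $F\colon L_{D_0}\to L_{D_1}$ whose extension to the duals satisfies $\partial_{D_1}F=\partial_{D_0}$.
The same condition makes two $\Z$-manifolds with boundary $Y$ and equal Kirby--Siebenmann invariants homeomorphic rel.\ boundary.
\end{theorem}

For $N=\cpring$, the lattice $L_D$ has a generator $v$ that maps to the preferred generator of $H_2(\C P^2)$.
It is unique up to powers of $t$, and $\lambda(v,v)=\delta$.
Set
\[
[D]=\partial_D(v/\delta)\in A_K/\{t^k\}.
\]
By~\cite[Theorem~1.2 and Section~5]{CDM}, this is a complete invariant of isotopy rel.\ boundary, and its values form one orbit of $\Aut(\Bl_K)$.
Two disks are equivalent rel.\ boundary exactly when their invariants agree up to sign.

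Every class is represented by a \emph{generalized crossing change disk} $D_\gamma$.
Here a right-handed twist along $\gamma$ turns $K$ into a knot $K_\gamma$ with Alexander polynomial one, and the trace of the twist is capped off with Freedman's $\Z$-disk for $K_\gamma$ in $D^4$.
The invariant $[D_\gamma]$ is the class of a lift of $\gamma$.

\section{The smoothing obstruction}\label{sec:Obstruction}

We prove a version of Donaldson's theorem over $\Lambda$ (Section~\ref{sub:Donaldson}) and apply it to disk exteriors (Sections~\ref{sub:Gluing} and~\ref{sub:Embedding}).

\subsection{Donaldson's theorem over $\Lambda$}\label{sub:Donaldson}

Donaldson's theorem states that the intersection form of a closed, smooth, positive definite $4$-manifold has an orthonormal basis, whatever the fundamental group~\cite{Donaldson}.
Let $X$ be a closed $4$-manifold with a map $\pi_1(X)\to\Z$.
We write $\Gamma_X$ for the image of $H_2(X;\Lambda)$ in $H_2(X;E)$, and set $U_X=\Gamma_X^{**}$.

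\begin{proposition}\label{prop:Donaldson}
Let $X$ be a closed $4$-manifold with $H_1(X)\cong\Z$.
The equivariant intersection form makes $U_X$ a unimodular lattice of rank $b=b_2(X)$.
If $X$ is smooth and positive definite, then $U_X$ is standard.
\end{proposition}
\begin{proof}
Write $\Gamma=\Gamma_X$ and $U=U_X$.
Since $H_1(X)\cong\Z$, the Milnor exact sequence shows that $t-1$ acts surjectively on $H_1(X;\Lambda)$.
This module is therefore annihilated by some $g\in\Lambda$ with $g(1)=1$.
By duality, $H_*(X;E)$ is concentrated in degree two, where it has dimension $\chi(X)=b$.

For a prime element $\pi$, localizing $\Lambda$ at the complement of $(\pi)\cup(\overline\pi)$ gives a principal ideal domain $O$ with involution.
By duality and the universal coefficient theorem, the form on $H_2(X;O)/\text{torsion}=\Gamma\otimes O$ is unimodular.
As this holds for every $\pi$, the form on $U$ takes values in $\Lambda$ and its determinant is a unit.

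Now assume that $X$ is smooth and positive definite.
For a prime $m$, let $X_m$ be the $m$-fold cyclic cover of $X$.
Set $U_m=U/(t^m-1)U$, and give it the integral form that assigns to $(x,y)$ the sum of the coefficients of the powers $t^{jm}$, $j\in\Z$, in $\lambda(x,y)$.
This form is unimodular of rank $mb$.

\emph{Step 1: for all large primes $m$, the lattice $U_m$ is isometric to $\Z^{mb}$.}
The polynomial $g$ does not vanish at any $m$-th root of unity, because $g(1)=1$.
Hence $b_1(X_m)=1$ and $b_2(X_m)=\chi(X_m)=mb$.
The signature of $X_m$ is also $mb$, so $X_m$ is positive definite.

We check that the finite module $U/\Gamma$ vanishes at every maximal ideal $\mathfrak m=(p,t-1)$.
Over the local ring $\Lambda_{\mathfrak m}$, the chain complex of $X$ is homotopy equivalent to a free complex whose ranks are the mod $p$ Betti numbers $1,1,b,1,1$.
Its differentials $\partial_1$ and $\partial_4$ are nonzero, because $H_0(X;E)=H_4(X;E)=0$.
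This forces $\partial_2=\partial_3=0$.
Thus $H_2(X;\Lambda)_{\mathfrak m}$ is free and $(U/\Gamma)_{\mathfrak m}=0$.

It follows that $U/\Gamma$ is supported at finitely many maximal ideals, in whose finite residue fields $t\neq1$.
For all large primes $m$, the element $t^m-1$ lies in none of them, so $H_2(X;\Lambda)\to U_m$ is onto.
Lift a basis of $U_m$ to $H_2(X;\Lambda)$ and project the lifts to $H_2(X_m)$.
We obtain $mb$ classes whose intersection matrix is the unimodular Gram matrix of $U_m$.
They form a basis of $H_2(X_m)$ modulo torsion, and Donaldson's theorem completes this step.

\emph{Step 2: if $b>0$, then $U$ contains a unit vector.}
Let $B(t)$ be a Gram matrix of $U$, with all exponents in $[-d,d]$.
It is invertible at every point of the unit circle, and is positive definite at the $m$-th roots of unity by Step~1.
So there is a $c>0$ such that $B(\omega)\geq c\,\mathrm{Id}$ whenever $|\omega|=1$.

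Take a large prime $m>d/c$ and a vector $x\in U_m$ of square one.
By Parseval's identity, the squares of the coefficients of $x$ add up to at most $1/c$.
Hence at most $1/c$ residues mod $m$ occur as exponents in $x$, and two cyclically consecutive ones are more than $d$ apart.
Cutting at this gap, we lift $x$ to a vector $e\in U$ whose exponents lie in an interval of length less than $m-d$.
All exponents of $\lambda(e,e)$ then lie in $(-m,m)$, so its constant term is $1$.
Since $\lambda(e,e)$ is nonnegative on the unit circle, its other Fourier coefficients have absolute value less than $1$.
They are integers, so $\lambda(e,e)=1$.

We can now write $U=\Lambda e\oplus U'$.
For all large primes $m$, the lattice $U'_m$ is an orthogonal summand of $\Z^{mb}$, so it has an orthonormal basis.
Repeating Step~2 shows that $U$ is standard.
\end{proof}

\subsection{Admissible disks}\label{sub:Gluing}

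\begin{construction}\label{cons:Glue}
Let $K$ be negatively slice.
Fix a smooth nullhomologous disk for $K$ in a negative definite manifold, and let $W$ be its exterior with the orientation reversed.
If $K$ is negatively $\Z$-slice, we take a $\Z$-disk.

For a $\Z$-disk $D$ for $K$ in a positive definite $N$, form the closed manifold
\[
X_D=N_D\cup_{M_K}W.
\]
It has $H_1(X_D)\cong\Z$.
Its signature and Euler characteristic both equal $b_2(N)+b_2(W)$, so it is positive definite.
We write $\Gamma_D$ and $U_D$ for $\Gamma_{X_D}$ and $U_{X_D}$.

Since $H_*(M_K;E)=0$, we have $H_2(W;E)=H_2(W,M_K;E)$ and an orthogonal decomposition
\[
H_2(X_D;E)=(L_D\otimes E)\oplus H_2(W;E).
\]
The exact sequence of the pair $(X_D,M_K)$ shows that $\Gamma_D$ is the image in this space of
\begin{equation}\label{eq:Glue}
\{(x,y)\in L_D^\#\oplus H_2(W,M_K;\Lambda)\mid\partial_Dx+\partial_Wy=0\}.
\end{equation}
\end{construction}

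\begin{definition}
The disk $D$ is \emph{admissible} if $U_D$ is standard.
\end{definition}

This notion depends on $W$, and is invariant under equivalence rel.\ boundary.

\begin{proposition}\label{prop:Admissible}
Let $K$ be negatively slice, and let $D$ be a $\Z$-disk for $K$ in a positive definite $N$.
\begin{enumerate}
\item If $D$ is smoothable in $N\#r\C P^2$ for some $r\geq0$, then $D$ is admissible.
\item If $D=D_\gamma\subset\cpring$ is not admissible, then $K_\gamma$ has infinite order in the smooth concordance group.
\end{enumerate}
\end{proposition}
\begin{proof}
In (1), the manifold $X_D\#r\C P^2$ is smooth, and its lattice contains $U_D$ as a unimodular sublattice.
Apply Proposition~\ref{prop:Donaldson} and Lemma~\ref{lem:Standard}.

For (2), write $X_D=Z\cup V$, where $V$ is the exterior of Freedman's disk for $K_\gamma$.
The piece $Z$ is smooth, since it is obtained from $W$ by attaching a $2$-handle.
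We have $H_2(V;\Lambda)=0$ and $A_{K_\gamma}=0$.
Therefore $H_2(Z;\Lambda)\to H_2(X_D;\Lambda)$ is onto, and $H_2(Z;E)=H_2(X_D;E)$.

Suppose that $K_\gamma$ is positively slice.
Replacing $V$ by the exterior of a smooth disk gives a smooth, positive definite $X'$ with $H_1(X')\cong\Z$.
The inclusion $Z\subset X'$ embeds $\Gamma_D$ isometrically in $\Gamma_{X'}$, and hence $U_D$ in $U_{X'}$.
As in (1), the disk $D$ is admissible, contrary to our assumption.

Thus $K_\gamma$ is not positively slice.
It is negatively slice, because a negative generalized crossing change turns it into $K$.
If it had finite order $m$, it would be concordant to the positively slice knot $-(m-1)K_\gamma$, which is a contradiction.
\end{proof}

\subsection{Recovering a disk from a lattice embedding}\label{sub:Embedding}

Assume in this section that $W$ is a $\Z$-manifold, with lattice $P$.
An isometry $\alpha$ of $P$ induces an automorphism $\alpha_*$ of $A_K\cong P^\#/P$.

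\begin{lemma}\label{lem:Embedding}
The lattice $P$ is a direct summand of the module $U_D$, and its orthogonal complement is $L_D$.
An isometry $G\colon U_{D_0}\to U_{D_1}$ that restricts to $\alpha\in\Aut(P)$ also restricts to an isometry $F\colon L_{D_0}\to L_{D_1}$, and
\[
\partial_{D_1}F=\alpha_*\partial_{D_0}.
\]
\end{lemma}
\begin{proof}
We have $H_2(W,M_K;\Lambda)=P^\#$, and $\partial_W$ is onto with kernel $P$.
By~\eqref{eq:Glue}, the first projection gives an exact sequence
\[
0\to P\to\Gamma_D\to L_D^\#\to0.
\]
Thus $\Gamma_D$ is free, $U_D=\Gamma_D$, and $P$ is a direct summand.
The vectors orthogonal to $P$ are the $(x,0)$ with $\partial_Dx=0$, and these form $L_D$.

Given $x\in L_{D_0}^\#$, choose $y$ with $(x,y)\in U_{D_0}$.
Then $(Fx,\alpha y)\in U_{D_1}$, so
\[
\partial_{D_1}Fx=-\partial_W\alpha y=-\alpha_*\partial_Wy=\alpha_*\partial_{D_0}x.\qedhere
\]
\end{proof}

The same proof applies when the disk exteriors are replaced by $\Z$-manifolds with any boundary $Y$ as in Section~\ref{sub:Classification}.

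\section{The finiteness theorem}\label{sec:Finiteness}

We first compare two admissible disks (Section~\ref{sub:Ratio}), and then count the solutions of the resulting equation (Section~\ref{sub:Units}).

\subsection{Comparing two admissible disks}\label{sub:Ratio}

\begin{proposition}\label{prop:Ratio}
Let $K$ satisfy $(*)$, and let $D_0,D_1$ be admissible $\Z$-disks for $K$ in positive definite manifolds.
Let $F\colon L_{D_0}\to L_{D_1}$ be an isometry, and define $u\in\Aut(\Bl_K)$ by $\partial_{D_1}F=u\,\partial_{D_0}$.
For every root $\zeta$ of $\delta$, there are $p,q\in\Lambda$ such that $p(\zeta)=u(\zeta)q(\zeta)\neq0$ and $|p|^2+|q|^2\leq\delta^2$ on the unit circle.
\end{proposition}
\begin{proof}
Use $F$ to identify the two lattices with a single lattice $L$.
Then $\Gamma_i=\Gamma_{D_i}$ and $U_i=U_{D_i}$, for $i=0,1$, all lie in the space $(L\otimes E)\oplus H_2(W;E)$.

Since $\delta$ annihilates $A_K$, the description~\eqref{eq:Glue} shows that the maps
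\[
(x,y)\mapsto(\delta x,0)\qquad\text{and}\qquad(x,y)\mapsto(0,\delta y)
\]
send $\Gamma_0$ into $\Gamma_1$.
They therefore send $U_0$ into $U_1$.

Let $\pi$ be the irreducible factor of $\delta$ that vanishes at $\zeta$, and set $O=\Lambda_{(\pi)}$.
As $\delta$ is squarefree, it is a uniformizer of $O$, and $A_K\otimes O\cong O/\pi O\cong\Q(\zeta)$.
Choose $\widetilde u\in O^\times$ with residue $u(\zeta)$.
By~\eqref{eq:Glue}, there is an isomorphism of $O$-modules
\begin{equation}\label{eq:Local}
U_0\otimes O\longrightarrow U_1\otimes O,\qquad(x,y)\longmapsto(x,\widetilde uy).
\end{equation}

We claim that some vector $e=(x,y)$ of an orthonormal basis of $U_0$ satisfies $(x,0)\notin U_1\otimes O$.
If not, then by~\eqref{eq:Local} the first projection maps $U_1\otimes O$ into itself.
We rule this out in the two cases of $(*)$.
\begin{itemize}
\item In case (a), the first projection of $U_1$ is $L^\#$, and $U_1\cap(L\otimes E)=L$, by the proof of Lemma~\ref{lem:Embedding}. We would get $L^\#\otimes O=L\otimes O$, which contradicts $A_K\otimes O\neq0$.
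\item In case (b), the ring $O$ is preserved by the involution. The first projection of $U_1\otimes O$ would be an orthogonal summand of a unimodular form. It would thus be a unimodular $O$-lattice spanning $L\otimes E$. Then $\det L=\delta$ would be a unit of $O$ times $g\overline g$ for some $g\in E^\times$. This is impossible, because $\delta$ has valuation one.
\end{itemize}

Fix such a vector $e$, and an orthonormal basis $f_1,\ldots,f_b$ of $U_1$.
By the second paragraph, there are $p_j,q_j\in\Lambda$ with
\[
(\delta x,0)=\sum_jp_jf_j,\qquad(0,\delta y)=-\sum_jq_jf_j.
\]
Adding the squares of these two vectors gives
\[
\sum_j\big(p_j\overline{p}_j+q_j\overline{q}_j\big)=\delta^2\lambda(e,e)=\delta^2.
\]
By~\eqref{eq:Local}, the vector $\delta\cdot(x,\widetilde uy)$ is divisible by $\pi$ in $U_1\otimes O$.
Hence $p_j(\zeta)=u(\zeta)q_j(\zeta)$ for every $j$.
By the choice of $e$, the vector $(\delta x,0)$ is not divisible by $\pi$, so $p_j(\zeta)\neq0$ for some $j$.
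The pair $(p_j,q_j)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ratio}]
Smoothable disks are admissible by Proposition~\ref{prop:Admissible}.
Suppose that $[D_1]=u[D_0]$.
We can choose an isometry $F$ between the two rank one lattices so that $\partial_{D_1}F=u\,\partial_{D_0}$.
Now apply Proposition~\ref{prop:Ratio}.
\end{proof}

\subsection{Units with short expansions}\label{sub:Units}

We use the following consequence of the subspace theorem.

\begin{theorem}[{\cite[Theorem~1.1]{ESS}}]\label{thm:ESS}
Let $G\subset\C^\times$ be a subgroup of finite rank $\rho$.
The equation $x_1+\cdots+x_n=1$ has at most $\exp\big((6n)^{3n}(n\rho+1)\big)$ solutions in $G^n$ for which no nonempty subsum of the left hand side vanishes.
\end{theorem}

\begin{lemma}\label{lem:Short}
Let $G\subset\C^\times$ be a subgroup of finite rank $\rho$ containing $-1$ and $\zeta$, and let $h\geq1$ be an integer.
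Consider the elements $u\in G$ such that $p(\zeta)=uq(\zeta)\neq0$ for some $p,q\in\Lambda$ with $\|p\|^2+\|q\|^2\leq h$.
They lie in at most
\[
c(h,\rho)=2h\exp\big((6h)^{3h}(h\rho+1)\big)
\]
cosets of $\langle\zeta\rangle$.
\end{lemma}
\begin{proof}
Write $p(\zeta)-uq(\zeta)=0$ as a sum of at most $h$ terms.
Those coming from $p$ have the form $\pm\zeta^j$, and those coming from $q$ have the form $\pm u\zeta^j$.
Partition the terms into minimal vanishing subsums.
Since $p(\zeta)\neq0$, one of these subsums contains terms of both kinds.
Divide it by the negative of one of its terms coming from $p$.
After reordering, we obtain a solution of $x_1+\cdots+x_n=1$ with $n<h$, with no vanishing subsum, and with $x_1=\pm u\zeta^l$ for some $l$.
Apply Theorem~\ref{thm:ESS}, and sum over $n$ and over the sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Finiteness}]
For a root $\zeta$ of $\delta$, let $G_\zeta\subset\Q(\zeta)^\times$ consist of the elements that are units at every finite place where $\zeta$ is a unit.
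By Dirichlet's $S$-unit theorem, it has finite rank $\rho_\zeta$.
An isometry $u\in\Aut(\Bl_K)$ and its inverse are endomorphisms of a finitely generated $\Lambda$-module, so they are integral over $\Lambda$.
Hence $u(\zeta)\in G_\zeta$.
Evaluation gives a homomorphism with kernel $T_K$,
\[
\Aut(\Bl_K)\longrightarrow\prod_\zeta G_\zeta/\langle\zeta\rangle.
\]

Averaging the inequality of Proposition~\ref{prop:Ratio} over the unit circle gives $\|p\|^2+\|q\|^2\leq\|\delta\|^2$.
By Lemma~\ref{lem:Short}, all the isometries $u$ that arise in that proposition lie in at most
\[
C=\prod_\zeta c\big(\|\delta\|^2,\rho_\zeta\big)
\]
cosets of $T_K$.
This number depends only on $\delta$.

Let $\mathcal S$ be the union of the $T_K$-orbits of the admissible classes in $\DZ(K,\cpring)$.
If it is nonempty, fix one admissible class.
Every other admissible class is obtained from it by one of the isometries above, so $\mathcal S$ consists of at most $C$ orbits.
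Assertions (1) and (2) now follow from Proposition~\ref{prop:Admissible}.

For (3), fix a smoothable $\Z$-disk $D_0\subset N$ with the given form.
For each other such disk $D$, choose an isometry $F_D\colon L_{D_0}\to L_D$, and let $u_D$ be the resulting element of $\Aut(\Bl_K)$.
If $u_{D'}=t^ku_D$, then $F=t^{-k}F_{D'}F_D^{-1}$ satisfies $\partial_{D'}F=\partial_D$.
By Theorem~\ref{thm:CP}, the disks $D$ and $D'$ are then equivalent rel.\ boundary.
There are thus at most $C$ equivalence classes.
\end{proof}

Corollary~\ref{cor:Finite} follows, because its knots satisfy $(*)$ and have $T_K=\{t^k\}$.

\section{The classification for doubles}\label{sec:Doubles}

For doubles, we can find a manifold $W$ whose lattice has essentially one embedding in a standard lattice.

\subsection{A negative definite filling}

Given $c=(c_1,\ldots,c_r)\in\Z^r$, let $P_c$ be the lattice with basis $w_1,\ldots,w_r$ and Gram matrix $\mathrm{Id}+z\,cc^T$.

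\begin{lemma}\label{lem:Filling}
Suppose that $J$ can be unknotted by changing $k$ positive and $l$ negative crossings, and that $n\geq\max(4k,1)$.
Then $K=\Wh(J,n)$ is negatively $\Z$-slice.
One can choose $W$ to have lattice $P_c$, where $c$ has $n-4k$ entries equal to $1$, $k$ entries equal to $2$, and $l$ entries equal to $0$.
\end{lemma}
\begin{proof}
The knot $K$ is a satellite of winding number zero inside a tubular neighborhood $T$ of the framed knot $(J,n)$.
A left-handed twist along an unknot that links $J$ algebraically $a$ times lowers the framing by $a^2$.
A positive crossing of $J$ is changed by such a twist with $a=2$, and a negative crossing by one with $a=0$.

Take these $k+l$ crossing circles together with $n-4k$ meridians of $T$.
They form an unlink $\eta_1,\ldots,\eta_r$ outside $T$, which we orient so that $\eta_i$ links $J$ exactly $c_i$ times.
Twisting along all of them turns $(J,n)$ into the $0$-framed unknot, and so turns $K$ into the unknot.

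The trace of these negative generalized crossing changes gives a smooth disk for $K$ in $(\#r\overline{\C P}{}^2)^\circ$.
Its exterior is obtained from $S^1\times D^3$, the exterior of the trivial disk, by attaching $2$-handles along the $\eta_i$.
These curves are nullhomotopic in $S^1\times D^3$, so the disk is a $\Z$-disk.
The Gram matrix of $W$ is, up to an overall sign, the equivariant linking matrix of the framed curves $\eta_i$.
At $t=1$ it is the identity.

After the twists, the $\eta_i$ lie in the unknotted solid torus complementary to $T$, where $\eta_i$ is homologous to $c_i$ times the core.
This solid torus lifts to the infinite cyclic cover.
The equivariant linking number of $\eta_i$ and $\eta_j$ therefore differs from the ordinary one by $c_ic_j$ times the equivariant self-linking number of the $0$-framed core.
So the Gram matrix is $\mathrm{Id}+g\,cc^T$ for some $g\in\Lambda$.
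Its determinant is $1+ng$, and must equal $\delta=1+nz$.
Hence $g=z$.
\end{proof}

\subsection{Embeddings of the lattice}

\begin{lemma}\label{lem:Rigid}
Assume that every $c_i$ lies in $\{0,1,2\}$ and that at least one equals $1$.
If some $c_i$ equals $2$, assume that at least three equal $1$.
Suppose that $P_c$ is embedded isometrically in a standard lattice $U$ as a direct summand of the underlying module.
Then there are orthonormal vectors $e_0,\ldots,e_r\in U$ with
\[
w_i=e_i+c_i(1-t)e_0\qquad\text{for }i=1,\ldots,r.
\]
\end{lemma}
\begin{proof}
It suffices to find a unit vector $e_0$ with $\lambda(w_i,e_0)=c_i(1-t)$ for all $i$.
The Gram matrix then shows that the vectors $e_i=w_i-c_i(1-t)e_0$ are orthonormal and orthogonal to $e_0$.
Number the $w_i$ so that those with $c_i=1$ come first.

Suppose that $c_i=1$, so that $\lambda(w_i,w_i)=3-t-t^{-1}$.
The coordinates of $w_i$ then contain three monomials in total, each with coefficient $\pm1$.
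They cannot lie in three different coordinates, since the square would be constant.
They cannot all lie in one coordinate, since the square would have degree at least two.
It follows that
\[
w_i=f_i+(1-t)g_i
\]
for some orthogonal unit vectors $f_i$ and $g_i$.

Suppose that $c_i=c_j=1$ with $i\neq j$, so that $\lambda(w_i,w_j)=z$.
Setting $t=1$ shows that $f_i$ and $f_j$ are orthogonal.
If $g_i$ and $g_j$ were also orthogonal, we would have
\[
z=(1-t^{-1})\lambda(f_i,g_j)+(1-t)\lambda(g_i,f_j).
\]
Each of these two pairings is zero or a unit, so both would be units.
Then $w_i$ and $w_j$ would lie in $\Lambda f_i\oplus\Lambda f_j$.
They span a direct summand of $U$, so they would span this unimodular lattice.
This is impossible, because their Gram matrix has determinant $1+2z$.

Thus $g_i$ and $g_j$ are proportional.
It follows that $z=\lambda(w_i,w_j)=z\lambda(g_i,g_j)$, and so $g_i=g_j$.
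Let $e_0$ be this common unit vector.
It satisfies $\lambda(w_i,e_0)=1-t$ whenever $c_i=1$.

If $c_j=0$, then $w_j$ is a unit vector orthogonal to $w_1=f_1+(1-t)e_0$.
It is therefore orthogonal to $e_0$.

Finally, suppose that $c_j=2$, and set $x=w_j-w_1-w_2$ and $a=\lambda(x,e_0)$.
The Gram matrix gives
\[
\lambda(x,x)=3,\qquad\lambda(x,w_1)=\lambda(x,w_2)=-1,\qquad\lambda(x,w_3)=0.
\]
The coordinates of $x$ along $e_0,f_1,f_2,f_3$ are thus
\[
a,\qquad-1-(1-t^{-1})a,\qquad-1-(1-t^{-1})a,\qquad-(1-t^{-1})a.
\]
If $a\neq0$, all four are nonzero, which contradicts $\lambda(x,x)=3$.
So $a=0$, and $\lambda(w_j,e_0)=2(1-t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Doubles}]
Take $W$ from Lemma~\ref{lem:Filling}.
The assumption on $n$ ensures that Lemma~\ref{lem:Rigid} applies to its lattice.

We begin with (2).
Let $D\subset N$ be smoothable, and set $b=b_2(N)$.
We have $b\geq1$, since $\delta\neq1$.
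By the theorems of Donaldson and Freedman~\cite{Freedman}, we may identify $N$ with $(\#b\,\C P^2)^\circ$ by a homeomorphism rel.\ boundary.
Let $D_0\subset N$ be the disk $D_\gamma$, placed in the first summand.

Both disks are admissible, so $U_{D_0}$ and $U_D$ are standard lattices of the same rank.
By Lemma~\ref{lem:Embedding}, each contains $P_c$ as a direct summand.
Lemmas~\ref{lem:Rigid} and~\ref{lem:Standard} give an isometry $U_{D_0}\to U_D$ that is the identity on $P_c$.
By Lemma~\ref{lem:Embedding} and Theorem~\ref{thm:CP}, the disks are equivalent rel.\ boundary.

For $N=\cpring$, this says that $[D]=\pm[D_\gamma]=[D_{\pm\gamma}]$.
These two classes are distinct.
Indeed, the roots of $1+nz$ are positive real numbers, so $-1$ is not a power of $t$ modulo $\delta$.
This proves (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CCP}]
The manifold $-\partial B_p$ bounds the linear plumbing of $p-1$ spheres of square $2$.
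Let $W$ be the boundary connected sum of this plumbing with $S^1\times D^3$.
Its lattice $P$ has a basis $w_1,\ldots,w_{p-1}$ with $\lambda(w_i,w_i)=2$ and $\lambda(w_i,w_j)=1$ for $i\neq j$.

Let $V$ be as in the statement.
The manifold $V\cup W$ is smooth and positive definite, with fundamental group $\Z$.
By Proposition~\ref{prop:Donaldson} and Lemma~\ref{lem:Embedding}, the lattice $P$ is a direct summand of a standard lattice of rank $p$.

Each $w_i$ is a sum of two orthogonal unit vectors.
For $i\neq j$, the condition $\lambda(w_i,w_j)=1$ says that $w_i$ and $w_j$ have one of these unit vectors in common, and that the remaining two are orthogonal.
If no unit vector were common to all the $w_i$, then three of them would have the form $f+g$, $f+h$ and $g+h$.
These do not span a direct summand.
So $w_i=e_i+e_0$ for an orthonormal basis $e_0,\ldots,e_{p-1}$.

The same conclusion holds for $V_0$.
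The result now follows from Lemma~\ref{lem:Embedding} and Theorem~\ref{thm:CP}.
\end{proof}

\section{Infinite families of smooth disks}\label{sec:Infinite}

Write $\delta_n=1+nz$.
The identity $(n+1)\delta_n-n\delta_{n+1}=1$ shows that
\[
A_{R_n}\cong\Lambda/(\delta_n)\oplus\Lambda/(\delta_{n+1})\cong\Lambda/(\delta_n\delta_{n+1}).
\]
We first construct smooth disks for $R_n$, and then show that there are no other smoothable classes.

\subsection{Constructing smooth disks}

\begin{lemma}\label{lem:OneDisk}
The knot $R_n$ bounds a smooth $\Z$-disk in $\cpring$.
\end{lemma}
\begin{proof}
Let $\eta$ be a circle around the band of $K_n$ with framing $n$.
A right-handed twist along $\eta$ turns $K_n$ into $K_{n+1}$.
Its trace is a smooth concordance in $(S^3\times I)\#\C P^2$.
Removing a neighborhood of an arc on the concordance that joins its two ends gives a disk for $R_n$ in $\cpring$ with the same group.

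This group is obtained from $\pi_1(S^3\setminus(K_n\cup\eta))$ by killing both the meridian and the longitude of $\eta$.
The link exterior and its peripheral subgroups do not depend on $n$, so we may compute with $n=0$.
Since $K_0$ is the unknot and $\eta$ has linking number zero with it, the group is $\Z$.
\end{proof}

\begin{lemma}\label{lem:Orbit}
If a class in $\DZ(R_n,\cpring)$ contains a smooth disk, then so does its image under any $(\pm t^a,\pm t^b)$.
\end{lemma}
\begin{proof}
We first realize $\pm t^a$ by diffeomorphisms of the exterior of a twist knot that fix the boundary pointwise.
We always use the lift to the infinite cyclic cover that fixes the boundary.

The Dehn twist along a boundary-parallel torus, in the direction of the meridian, is isotopic to the identity through an isotopy that rotates the boundary once along the meridian.
It therefore acts on the Alexander module by $t^{\pm1}$.

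Next, a twist knot bounds a plumbing $\Sigma$ of two unknotted annuli.
The rotation through $\pi$ about the axis perpendicular to the plumbing square can be arranged to preserve $\Sigma$ and its orientation.
It acts by $-1$ on $H_1(\Sigma)$, and hence on $H_1(S^3\setminus\Sigma)$.
The latter group generates the Alexander module.
On the boundary torus, the rotation is isotopic to the identity.
Correcting it in a collar gives a diffeomorphism that acts by $-t^a$ for some $a$.

The exterior of $R_n$ is the union of the exteriors of its summands along an annulus.
Thus each $(\pm t^a,\pm t^b)$ is induced by a diffeomorphism of $S^3$ that is the identity near $R_n$.
Such a diffeomorphism is isotopic to the identity of $S^3$, so it extends to a diffeomorphism $f$ of $\cpring$ supported in a collar.
For a smooth $\Z$-disk $D$, we then have $[f(D)]=(\pm t^a,\pm t^b)[D]$.
\end{proof}

\subsection{The classification}

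\begin{proof}[Proof of Theorem~\ref{thm:Infinite}(1) and (2)]
The knot $K_n$ has the negative $\Z$-disk from Lemma~\ref{lem:Filling}, with $c=(1,\ldots,1)\in\Z^n$.
The knot $-K_{n+1}$ has the mirror image of the clasp disk.
Their boundary connected sum gives a $\Z$-manifold $W$ for $R_n$ with lattice
\[
P=P_c\oplus\Lambda y,\qquad\lambda(y,y)=\delta_{n+1}.
\]

Let $D\subset\cpring$ be smoothable.
Then $P$ is a direct summand of the standard lattice $U_D$, which has rank $n+2$.
By Lemma~\ref{lem:Rigid}, there is an orthonormal basis $e_0,\ldots,e_{n+1}$ with $w_i=e_i+(1-t)e_0$.
The orthogonal complement of $P_c$ has the orthogonal basis
\[
v=e_0-(1-t^{-1})(e_1+\cdots+e_n),\qquad e_{n+1},
\]
and $\lambda(v,v)=\delta_n$.
Write $y=av+be_{n+1}$, so that
\[
a\overline a\,\delta_n+b\overline b=\delta_{n+1}.
\]

If $a=0$, then $b$ is a unit because $y$ spans a direct summand, and this contradicts the equation.
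So $a\neq0$.
On the unit circle we have $|a|^2\leq\delta_{n+1}/\delta_n<2$.
Hence $\|a\|^2=1$ and $a=\pm t^j$.
It follows that $b\overline b=z$, so $b$ is a unit times $1-t$.
After rescaling $e_{n+1}$ by a unit, we get
\[
y=\pm t^j\big(v+(1-t)e_{n+1}\big).
\]

The embedding of $P$ is thus unique up to isometries of $U_D$ and the automorphisms $(1,\pm t^j)$ of $P$.
By Lemma~\ref{lem:Embedding}, any two smoothable classes differ by some $(\pm t^a,\pm t^b)$.
Lemmas~\ref{lem:OneDisk} and~\ref{lem:Orbit} show that the smoothable classes form a full orbit and contain smooth disks.
The roots of $\delta_n$ and $\delta_{n+1}$ are positive and different from $1$, so this orbit is in bijection with $\Z\times(\Z/2)^2$.
This proves (1).

The group $\Aut(\Bl_{R_n})$ is the product of the groups of unitary units of $\Lambda/(\delta_n)$ and $\Lambda/(\delta_{n+1})$.
By~\cite[Theorem~1.7 and Remark~1.8]{CDM}, the subgroup $\{\pm t^k\}$ is the whole group of unitary units of $\Lambda/(\delta_m)$ for $m=1,2$, and has infinite index for $m\geq3$.
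This proves (2).
\end{proof}

The smooth disks for $R_1$ all become diffeomorphic if the boundary is allowed to move.
We finish by changing the knot so as to remove its symmetries while keeping its disks.

\begin{proof}[Proof of Theorem~\ref{thm:Infinite}(3)]
Write $R_1$ as the closure of a braid with a prime number $p$ of strands.
The permutation of the braid is a $p$-cycle, so the braid is irreducible.
It is not periodic, because $R_1$ is not a torus knot.
It is therefore pseudo-Anosov, and the exterior $Q$ of the closed braid together with its axis is hyperbolic~\cite{Thurston}.

Let $J$ be a nontrivial knot that bounds a smooth $\Z$-disk in $D^4$; such knots appear for example in~\cite{Hayden}.
Let $K$ be the satellite of $J$ whose pattern is our closed braid.
The exterior of $K$ is the union of $Q$ and the exterior of $J$.
The JSJ piece containing its boundary is the hyperbolic manifold $Q$, so $K$ is prime.

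The disk for $J$ gives a smooth concordance from $J$ to the unknot whose exterior $Z$ has fundamental group $\Z$.
Its satellite is a smooth concordance $S$ from $K$ to $R_1$, with exterior $(Q\times I)\cup Z$.
By van Kampen's theorem, the group of $R_1$ maps isomorphically to the group of $S$.
The infinite cyclic covers of $Z$ and of the exteriors of its two ends are acyclic.
By the Mayer--Vietoris sequence, both ends of $S$ include into its exterior as $\Lambda$-homology equivalences.
We obtain an isomorphism $\theta\colon A_{R_1}\to A_K$.

For each $\Z$-disk $D$ for $R_1$, the union $S\cup D$ is a $\Z$-disk for $K$, and $[S\cup D]=\theta[D]$.
The same group of unitary units acts freely and transitively on the classes of the two knots.
Hence $D\mapsto S\cup D$ is a bijection on classes.
By (2), the set $\DZ(K,\cpring)$ is infinite and all of its classes contain smooth disks.

Every homeomorphism of $(S^3,K)$ preserves $Q$ up to isotopy, and $Q$ has finite mapping class group.
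So a finite index subgroup $H$ of the mapping class group of $(S^3,K)$ acts trivially on $Q$ up to isotopy.
The map $H_1(Q;\Lambda)\to A_K$ is onto, because $\Delta_J$ is trivial.
Thus $H$ acts on $A_K$ by powers of $t$.
If a homeomorphism $(\cpring,D_0)\to(\cpring,D_1)$ restricts on the boundary to an element of $H$, it follows that $[D_1]=\pm[D_0]$.
Each homeomorphism type of pairs therefore accounts for only finitely many classes, and so there are infinitely many types.
\end{proof}

\end{document}
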